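\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\p}{\partial}
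\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mon}{mon}

\begin{document}
\title[Mirror Frobenius algebras with non-abelian symmetries]{Mirror symmetry of Frobenius algebras for invertible polynomials with non-abelian symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an invertible polynomial in $N$ variables and let $G=S\ltimes H$ be a group of its symmetries, where $S$ permutes the variables and $H$ is an admissible diagonal group. We prove that the FJRW ring of $(W,G)$, broad sectors included, is isomorphic to the Hochschild cohomology of the category of $S\ltimes H^T$--equivariant matrix factorizations of $W^T+z_1^2+\dots+z_N^2$. If $S$ satisfies the parity condition of Ebeling and Gusein-Zade, the squares can be omitted. This establishes non-abelian Berglund--H\"ubsch mirror symmetry at the level of Frobenius algebras.
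\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Landau--Ginzburg mirror symmetry predicts that two algebras of very different origin coincide. Let $W$ be a quasihomogeneous polynomial with an isolated critical point, and let $G$ be a finite group of its symmetries. The A--model of $(W,G)$ is Fan--Jarvis--Ruan--Witten theory \cite{FJR}. Its three-point functions are invariants of spin curves and define the \emph{FJRW ring} $\cH(W,G)$. The B--model of a pair $(f,G')$ is the Hochschild cohomology $\HH^*(\MF(f,G'))$ of equivariant matrix factorizations, with the cup product. For invertible $W$ there is an explicit candidate for the mirror pair, and one asks whether the two rings agree.

\subsection*{Diagonal groups}
For a diagonal group $H$ the candidate is the pair $(W^T,H^T)$ of Berglund, H\"ubsch and Henningson \cite{BHu,BHe}. Krawitz \cite{Kr} and Borisov \cite{Bo} identified the state spaces. For the maximal diagonal group the rings were identified in \cite{Kr,HPSV}, and the theories in all genera in \cite{HLSW,HPSV}. For smaller groups a ring isomorphism was obtained in \cite{FJJS} under a restriction on the chain summands. The B--side product used there was later axiomatized \cite{BTW} and related to Hochschild cohomology \cite{S20,BT}. Recent results beyond the ring level concern ADE singularities \cite{B26} and $x^p+y^q$ \cite{xpyq}.

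\subsection*{Non-abelian groups}
Takahashi (see \cite{EGZ1}) and, independently, Priddis, Ward and Williams \cite{PWW} proposed that for a permutation group $S$ the mirror of $(W,S\ltimes H)$ is $(W^T,S\ltimes H^T)$. This can fail already for Euler characteristics. Ebeling and Gusein-Zade \cite{EGZ1,EGZ2} expect it to hold under the \emph{parity condition}
\begin{equation}\tag{PC}
\dim(\CC^N)^{S'}\equiv N \pmod 2\qquad\text{for all subgroups } S'\subseteq S .
\end{equation}
State space isomorphisms were constructed for Fermat polynomials in special cases \cite{PWW,BI21}, and for invertible polynomials under a technical hypothesis that holds when $S$ has odd prime order \cite{CJMPW}. Basalaev and Ionov \cite{BI} studied the cup product on the B--side for Fermat polynomials with non-abelian groups, with mirror symmetry as the motivation. To our knowledge the cup product has not been compared with the A--model product for non-abelian groups.

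\subsection*{In this paper}
We make this comparison for all invertible polynomials and all groups $S\ltimes H$. The A--model is taken in its algebraic form \cite{PV16,CFGKS,FK}, which is available for non-abelian groups and for broad sectors.

\begin{theorem*}
Let $W$ be an invertible polynomial in $N$ variables and $f=W^T$. Let $S$ be any group of permutations of the variables preserving $W$, and let $H$ be an $S$--stable group of diagonal symmetries containing the grading element $J$. There is an isomorphism of bigraded Frobenius superalgebras
\[
\cH(W,S\ltimes H)\;\cong\;\HH^*\bigl(\MF(f+z_1^2+\dots+z_N^2,\;S\ltimes H^T)\bigr),
\]
where $S$ permutes the $z_j$ and $H^T$ fixes them. If $S$ satisfies {\rm(PC)}, the right hand side is isomorphic to $\HH^*(\MF(f,S\ltimes H^T))$.
\end{theorem*}

Thus the proposed duality holds for rings under (PC), and it holds for every $S$ after a stabilization. The stabilization amounts to the discrete torsion of the spin cover of $S$, which also appears in the theory of symmetric products \cite{Di}. The theorem concerns Frobenius algebras. We make no claim about Frobenius manifolds or higher genus classes.

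We work before taking invariants, as Fantechi and G\"ottsche did for orbifold cohomology \cite{FG}. A finite Fourier transform turns the unprojected A--model of $W$ into an algebra graded by the symmetry group of $f$. It is a multiplicative form of the exchange of sectors and characters in \cite{Ka1,Kr}, and is related to the Morita duality of \cite{Na}. We identify the transform with the unprojected B--model in three steps. For one atom with its diagonal group, the product is determined by the Jacobian algebra and the pairing, in the spirit of \cite{BTW}. Permutations of equal atoms are handled by a uniqueness argument modelled on the theory of symmetric products \cite{LS,Ka2}. Rotations of a loop leave structure constants that these arguments do not determine. They belong to the triples of orders $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. On the A--side they are Fourier transforms of counts of spin structures on elliptic curves. On the B--side we compute them by showing that they depend on the potential in a universal way and then evaluating on a Fermat polynomial.

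Section~\ref{s:not} contains the notation. The two products are set up in Sections~\ref{s:A} and~\ref{s:B}, and their sectors are compared in Section~\ref{s:sectors}. The three steps occupy Sections~\ref{s:atoms}, \ref{s:perm} and~\ref{s:rot}. In Section~\ref{s:inv} we take invariants and deduce the theorem. We end with examples.

\section{Preliminary notations}\label{s:not}

We write $\ee(r)=\exp(2\pi\sqrt{-1}\,r)$, entrywise for vectors, and $\one=(1,\dots,1)$. Groups act on functions by $(g\phi)(x)=\phi(g^{-1}x)$. For a linear map $g$ of finite order, $N_g$ and $d_g$ are the dimension and the codimension of its fixed space, and $F^g$ is the restriction of a function $F$ to that space. The \emph{phases} of $g$ are the numbers $r\in[0,1)$ for which $\ee(r)$ is an eigenvalue, and $\age(g)$ is their sum with multiplicities. The residue $\Res_F$ on $\Jac(F)$ sends the Hessian to the Milnor number $\mu(F)$.

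\subsection{Invertible polynomials}
An invertible polynomial $W=\sum_i\prod_jx_j^{E_{ij}}$ on $V=\CC^N$ is a sum, in disjoint variables, of \emph{atoms} \cite{KS}. These are the chains and the loops
\[
x_1^{a_1}x_2+\dots+x_{l-1}^{a_{l-1}}x_l+x_l^{a_l}\quad(l\ge1),\qquad
x_1^{a_1}x_2+\dots+x_l^{a_l}x_1\quad(l\ge2),
\]
with all $a_j\ge2$. A chain of length one is a Fermat atom. We number the monomials so that $E_{jj}=a_j$. The transpose $f=\sum_j\prod_iy_i^{E_{ij}}$ is a function on $U=\CC^N$. The weights of $W$ are $q=E^{-1}\one$. Put $|q|=\sum q_j$ and $\hat c=N-2|q|$. The number $\hat c$ is the same for $W$ and $f$.

The group $G_W^d$ of diagonal symmetries consists of the elements $\rho^r=\ee(E^{-1}r)$, $r\in\ZZ^N$, and is isomorphic to $\ZZ^N/E\ZZ^N$. Write $\rho_j$ for the standard generators and $J=\rho^{\one}=\ee(q)$. The formula $\chi(\rho^r)=\prod\chi_j^{r_j}$ identifies $G_f^d$ with the character group of $G_W^d$, and $\chi(J)=\det\chi$. The dual $H^T$ of $H\subseteq G_W^d$ is its annihilator.

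Let $S_W$ be the group of permutation matrices commuting with $E$. These are the permutations preserving $W$, and also those preserving $f$. The group is generated by swaps of equal atoms and rotations of loops. Put
\[
G_W=S_W\ltimes G_W^d,\qquad G_f=S_W\ltimes G_f^d .
\]

If $W$ is a loop or a Fermat atom, then
\begin{equation}\label{e:socle}
\Res_f\Bigl(\prod_j y_j^{r_j}\Bigr)=\frac1{\det E}\qquad\text{for } r=E\one-2\cdot\one .
\end{equation}
This is clear for a Fermat atom. For a loop, write $\p_jf=(a_jy_j^{a_j-2}y_{j-1})\,y_j+(y_{j+1}^{a_{j+1}-1})\,y_{j+1}$. The matrix of coefficients has determinant $\det E\cdot\prod y_j^{a_j-1}$, and this determinant has residue $1$ by the transformation law.

\subsection{Fixed loci}\label{s:fixed}
Let $\sigma\in S_W$. Its cycles $c$ index coordinates on $V^\sigma$, and the cycle length is constant on the variables of each atom. Therefore $\bar E=E|_{V^\sigma}$ is the exponent matrix of an invertible polynomial $\bar W$ with weights $\bar q_c=q_j$, $j\in c$. The restrictions $W^\sigma$ and $f^\sigma$ arise from $\bar W$ and its transpose $\bar f$ by multiplying each atom by a cycle length. The centralizer of $\sigma$ in $G_W^d$ is $G^d_{\bar W}$.

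For a diagonal matrix $u$ let $\bar u$ be the vector of its products over the cycles. For an exponent vector $r$ let $\bar r$ be the vector of its sums over the cycles. Then $\overline{\rho^r}=\ee(\bar E^{-1}\bar r)$, so $u\mapsto\bar u$ is an isomorphism $G_W^d/(1-\sigma)G_W^d\to G_{\bar W}^d$. Hence $\sigma u$ and $\sigma u'$ are conjugate under $G_W^d$ exactly when $\bar u=\bar u'$. On a cycle $c$ of length $m$, the eigenvalues of $\sigma u$ are the $m$-th roots of $\bar u_c$. So
\begin{equation}\label{e:age}
V^{\sigma u}\cong (V^\sigma)^{\bar u},\qquad \age(\sigma u)=\age(\bar u)+d_\sigma/2 .
\end{equation}
The same holds for $f$. We call $\chi\sigma\in G_f$ \emph{special} if $\bar\chi=1$, that is, if it is conjugate to $\sigma$ under $G_f^d$.

\subsection{Crossed algebras}
A \emph{$G$--crossed algebra} is a unital superalgebra $\E=\bigoplus_{g\in G}\E_g$ with an action of $G$ by even automorphisms, such that $u(\E_g)=\E_{ugu^{-1}}$ and
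\begin{equation}\label{e:comm}
ab=(-1)^{|a||b|}\,g(b)\,a\qquad\text{for } a\in\E_g .
\end{equation}
Suppose that $\E_1=\Jac(f)$ equivariantly. Then \eqref{e:comm} shows that $\E_1$ is central and that $\phi-g(\phi)$ annihilates $\E_g$. So $\E_g$ is a module over $\Jac(f^g)$.

\section{The quantum product}\label{s:A}

The algebraic A--model is built from fundamental matrix factorizations. They were constructed by Polishchuk and Vaintrob \cite{PV16} for diagonal groups, and in \cite{CFGKS,FK} for gauged linear sigma models, which include all finite groups. We write the construction down in genus zero, before taking invariants. This also fixes the normalization of the sectors, which varies in the literature.

\subsection{Sectors}
For $g\in G_W$ and $\gamma=gJ$ put
\[
\A_g=\HH_*(\MF(W^\gamma))=\Omega^{N_\gamma}(V^\gamma)\big/dW^\gamma\wedge\Omega^{N_\gamma-1}(V^\gamma),
\]
of parity $N_\gamma$. The group $G_W$ acts on $\A=\bigoplus_g\A_g$ in the natural way. The sector is \emph{narrow} if $N_\gamma=0$, and then $[g]$ denotes its canonical generator. Otherwise it is \emph{broad}. A form $\omega\in\A_g$ of weight $\wt(\omega)$, where $\wt(x_j)=\wt(dx_j)=q_j$, has the two degrees
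\[
\deg\omega=N_\gamma+2\age(\gamma)-2|q|,\qquad \deg'\omega=2\wt(\omega)-N_\gamma .
\]
The usual left and right charges are $(\deg\pm\deg')/2$.

\subsection{Fundamental factorizations}
Fix $g_1,\dots,g_p\in G_W$ and real points $t_1<\dots<t_p$ on the line with coordinate $t$. Put $\gamma_i=g_iJ$ and $\gamma_\infty=g_1\cdots g_pJ$. Once the canonical bundle of the punctured line is trivialized by $dt$, a spin structure becomes a flat bundle. The associated vector bundle $\V$ on $\PP^1$ is the following. Its sections are the multivalued holomorphic $V$--valued functions $s$, with a chosen branch on the upper half-plane and monodromy $g_i$ around $t_i$, such that $(t-t_i)^qs$ is bounded near $t_i$ and $t^qs$ is bounded near $\infty$. The limits of these expressions are the evaluations $\ev_i(s)\in V^{\gamma_i}$ and $\ev_\infty(s)\in V^{\gamma_\infty}$.

The index $\ind\V=h^0(\V)-h^1(\V)$ is given by Riemann--Roch:
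\begin{equation}\label{e:RR}
\ind\V=N+(p-1)|q|-\sum_{i=1}^p\age(\gamma_i)-\age(\gamma_\infty^{-1}).
\end{equation}
A set $c$ of indices stable under all $g_i$ defines a summand $\V_c$, whose index is given by the same formula restricted to $c$. If $c$ is one orbit, $\V_c$ is the direct image of a line bundle on the corresponding cover of $\PP^1$. If all $\gamma_i$ are diagonal, with phases $\vartheta_{ij}$, then
\begin{equation}\label{e:diag}
\V=\bigoplus_j\cO\Bigl(\Bigl\lfloor (p-1)q_j-\sum_i\vartheta_{ij}\Bigr\rfloor\Bigr).
\end{equation}

Choose an effective divisor $Z$ of large degree away from the marked points. Put $C^0=H^0(\V(Z))$ and $C^1=H^0(\V(Z)/\V)$. Along $Z$, split $s\in C^0$ into its regular and polar parts $s_++s_-$. Define polynomial maps $\beta\colon C^0\to C^1$ and $\alpha\colon C^0\to (C^1)^*$ by
\[
\beta(s)=s_-,\qquad \alpha(s)(b)=\int_0^1\Res_Z\bigl(dW_{s_++\lambda s_-}(b)\,dt\bigr)\,d\lambda .
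\]
The residue theorem gives
\[
\langle\alpha,\beta\rangle=\Res_Z W(s)\,dt=W(\ev_\infty s)-\sum_iW(\ev_is).
\]
Let $K$ be the Koszul factorization on $C^0$ with fibre $\bigwedge(C^1)^*$ and differential $\delta=\alpha\wedge+\iota_\beta$. If $\alpha(s)=\beta(s)=0$, then $s$ is regular and $dW(s)$ vanishes along $Z$. As $Z$ is large, $dW(s)=0$, so $s=0$. Thus $K$ is supported at the origin.

The \emph{fundamental factorization} $P$ is the direct image of $K$ under the surjection $\ev\colon C^0\to\prod_iV^{\gamma_i}\times V^{\gamma_\infty}$. It is the kernel of a functor $\bigotimes_i\MF(W^{\gamma_i})\to\MF(W^{\gamma_\infty})$. On Hochschild homology we obtain an equivariant even map
\[
m_p\colon\A_{g_1}\otimes\dots\otimes\A_{g_p}\to\A_{g_1\cdots g_p},
\]
which is contraction with the Chern character of $P$ \cite{PV12}.

Linearly independent components of $\beta$ can be eliminated from a Koszul factorization by restricting to their zero locus. This shows that enlarging $Z$ does not change $P$, and it gives two rules.
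\begin{itemize}
\item[(R1)] If $H^1(\V)=0$, then $P$ is the direct image of the structure sheaf of $H^0(\V)$.
\item[(R2)] If all sectors, including the output, are narrow, then $m_p([g_1],\dots,[g_p])=\nu\,[g_1\cdots g_p]$. Here $\nu$ is the Euler characteristic of the Koszul complex of the map $s\mapsto dW(s)$ from $H^0(\V)$ to $H^1(\V)^*$, which vanishes only at the origin. In particular $\nu=1$ if $\V$ is acyclic.
\end{itemize}

Write $ab=m_2(a,b)$. Let $\tr(a)$ be the coefficient of $[J^{-2}]$ in $a$, divided by $\det E$.

\begin{proposition}\label{p:A}
The product makes $\A$ a $G_W$--crossed algebra with unit $[1]$, and $m_p$ is the $p$--fold product. The pairing $\tr(ab)$ is non-degenerate. The product of homogeneous elements $a,b$ is zero or has $\deg(ab)\ge\deg a+\deg b$. For $W=W_1+W_2$, the sectors of $G_{W_1}\times G_{W_2}$ form the super tensor product $\A(W_1)\otimes\A(W_2)$.
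\end{proposition}

\begin{proof}
The data above vary algebraically on a finite cover of the space of configurations of points. A family of kernels over a connected smooth affine base $Y$ induces a map $\bigotimes\A_{g_i}\to\A_{g_1\cdots g_p}\otimes\Omega^*(Y)$ that commutes with the Connes operator. This operator vanishes on each sector for parity reasons, and it is the de Rham differential on $\Omega^*(Y)$. Hence $m_p$ is constant in families.

If $g_i=1$, a section is single-valued near $t_i$ and has a pole of order less than one. So it is regular, and the point can be erased. For $p=1$ the global sections are $(t-t_1)^{-q}v$ with $v\in V^{\gamma_1}$, and $m_1=\mathrm{id}$ by (R1). Thus $[1]$ is a unit.

Let several adjacent points collide, $t_i=\varepsilon t_i'$ with $\varepsilon\to0$. In the coordinate $t'=t/\varepsilon$, replace $s$ by $\varepsilon^qs(\varepsilon t')$. This changes neither $W(s)\,dt$, nor $t^qs$, nor the evaluations. After adjoining a root of $\varepsilon$, the bundle extends to the twisted nodal curve at $\varepsilon=0$. There a section is a pair of sections on the two components whose evaluations at the node agree. Put a large part of $Z$ on each component. The maps $\alpha$ and $\beta$ are local along $Z$. So at $\varepsilon=0$ the space $C^0$ is a transverse fibre product, $C^1$ is a direct sum, and $K$ is a tensor product. The kernel is therefore the convolution of the two kernels. This proves associativity and the claim about $m_p$.

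Now let $p=2$ and move $t_1$ over $t_2$ through the upper half-plane. The monodromies become $(g_1g_2g_1^{-1},g_1)$, and the evaluations become $(g_1\ev_2,\ev_1)$. This gives \eqref{e:comm}.

If $g_1g_2=J^{-2}$, then $\gamma_2=\gamma_1^{-1}$. By \eqref{e:diag} in an eigenbasis, $H^1(\V)=0$ and both evaluations are isomorphisms on $H^0(\V)$. By (R1), $P$ is the graph of a linear isomorphism $V^{\gamma_1}\to V^{\gamma_2}$ that reverses the sign of $W$. It induces the canonical pairing on Hochschild homology, which is non-degenerate \cite{PV12}.

For the degrees, let $n_1$ and $n_2$ be the dimensions of the target and of the kernel of $\ev$. Take linear coordinates $v_i$ on the target and $u_j$ on the kernel. A power $u_j^L$ lies in the ideal generated by $\alpha$ and $\beta$. So it acts on $K$ with a null-homotopy $\lambda_j$ that is linear in the Clifford generators. By the formula of Dyckerhoff and Murfet \cite{DM}, the Chern character of $P$ is a constant times the residue, with denominators $u_1^L,\dots,u_{n_2}^L$, of
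\[
\operatorname{str}\bigl(\p_{v_1}\delta\cdots\p_{v_{n_1}}\delta\cdot\lambda_1\cdots\lambda_{n_2}\cdot(d_u\delta)^{n_2}\bigr).
\]
The supertrace of a product of fewer than $2\dim C^1$ Clifford generators is zero. So the product vanishes if $n_1+2n_2<2\dim C^1$, that is, if $2\ind\V<n_1$. By \eqref{e:RR}, $2\ind\V-n_1$ is the degree of the output sector minus the degrees of the inputs.

Finally, the kernel for $W_1+W_2$ is the tensor product of the two kernels.
\end{proof}

For $J\in G\subseteq G_W$, the FJRW ring is the subalgebra of invariants
\[
\cH(W,G)=\Bigl(\bigoplus_{g\in G}\A_g\Bigr)^G .
\]
Indeed, three-pointed spin curves of genus zero correspond to pairs $(g_1,g_2)$ up to simultaneous conjugation, and the product of invariants sums over them.

\subsection{The Fourier transform}
We define a $G_f$--crossed algebra $\M$ on the vector space $\A$. For $\sigma\in S_W$ and $\chi\in G_f^d$ put
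\[
\M_{\chi\sigma}=\Bigl\{a\in\bigoplus_{h\in G_W^d}\A_{\sigma h}\ :\ u(a)=\chi(u)^{-1}a\ \text{ for all } u\in G_W^d\Bigr\}.
\]
Let $S_W$ act as before, and let $\psi\in G_f^d$ act on $\A_{\sigma h}$ by the scalar $\psi(h)^{-1}$. For $a\in\A_{\sigma h}$ set
\begin{equation}\label{e:star}
a*b=a\cdot h^{-1}(b)=(-1)^{|a||b|}\,\sigma(b)\cdot a .
\end{equation}

\begin{proposition}\label{p:M}
With this product $\M$ is a $G_f$--crossed algebra. The statements of Proposition~\ref{p:A} about the pairing, the degrees and the sums hold for $\M$.
\end{proposition}

\begin{proof}
Let $a\in\A_{\sigma h}$ and $b\in\A_{\sigma'h'}$. Then $a*b\in\A_{\sigma\sigma'hh'}$, so $G_f^d$ acts by automorphisms, as does $S_W$. Both bracketings of $a*b*c$ equal $a\cdot h^{-1}(b)\cdot(hh')^{-1}(c)$. The second expression in \eqref{e:star} shows that $\M_{\chi\sigma}*\M_{\chi'\sigma'}\subseteq\M_{\chi\sigma(\chi')\sigma\sigma'}$. Conjugation by $u\in G_W^d$ sends $\sigma h$ to $\sigma h\,\sigma^{-1}(u)u^{-1}$. It follows that $\psi$ maps $\M_{\chi\sigma}$ to $\M_{\psi\chi\sigma\psi^{-1}}$. For $a\in\M_{\chi\sigma}$ and $b\in\A_{\sigma'h'}$ we have
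\[
(\chi\sigma)(b)*a=\chi(\sigma(h'))^{-1}\,\sigma(b)\cdot\sigma(h')^{-1}(a)=\sigma(b)\cdot a,
\]
which gives \eqref{e:comm}. The remaining statements follow from \eqref{e:star}.
\end{proof}

\section{Hochschild cohomology}\label{s:B}

\subsection{Twisted sectors}
Let $\Gamma\subset\GL(U)$ be a finite group, and let $F$ be an invariant polynomial whose only critical point is $0$. Put
\[
\B^0(F)=\bigoplus_{g\in\Gamma}\HH^*(\CC[U],F;\CC[U]g).
\]
By \cite[Section 2]{S20}, which applies to all finite groups, the cup product makes this a $\Gamma$--crossed algebra, and it satisfies the K\"unneth formula. Its invariant subalgebra is $\HH^*(\MF(F,\Gamma))$ \cite{S20}.

The differential of the cochain complex is $\p_{\rm Hoch}+\p_F$, where $\p_F$ is linear in $F$. The cup product of cochains does not involve $F$. In the sector of $g$, the cohomology of $\p_{\rm Hoch}$ is $\CC[U^g]\otimes\bigwedge U^g\otimes\det(U/U^g)$, and $\p_F$ acts on it by contraction with $dF^g$. The resulting cohomology lies in the single Hochschild degree $d_g$. So there is a canonical, hence equivariant, isomorphism
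\begin{equation}\label{e:Bg}
\B^0_g(F)=\Jac(F^g)\otimes\det(U/U^g),
\end{equation}
and this space has parity $d_g$.

\subsection{Universal structure constants}
We call $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ the \emph{Euclidean triples}.

\begin{proposition}\label{p:univ}
Let $g_1,\dots,g_p$ generate $\Gamma$ and have product $1$. Let $0\ne\xi_i\in\det(U/U^{g_i})$. In each of the following cases there is a constant $c$, independent of $F$, such that the stated formula holds for all polynomials $\phi$.
\begin{enumerate}
\item If $\sum d_{g_i}=2\codim U^\Gamma$, then
\[
\Res_F(\phi\,\xi_1\cdots\xi_p)=c\Res_{F^\Gamma}(\phi).
\]
This applies whenever $p=2$, and then $c\ne0$.
\item Suppose that $\Gamma$ is cyclic, $p=3$, and the orders of the $g_i$ form a Euclidean triple. Suppose that the isotypic components $U_+$, $U_-$ of the two faithful characters have the same dimension $k$. Let $\mathsf H$ be the block of the Hessian of $F$ that pairs $U_+$ with $U_-$. Then
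\[
\Res_F(\phi\,\xi_1\xi_2\xi_3)=c\Res_{F^\Gamma}(\phi\det\mathsf H).
\]
\end{enumerate}
Moreover, $\xi_1\xi_2\ne0$ for any two elements $g_1,g_2$ with $U^{g_1}+U^{g_2}=U$.
\end{proposition}

\begin{proof}
Let $\F$ be the space of invariant polynomials of degree at most $n$, modulo constants, with $n$ large. The differentials at $y$ of the elements of $\F$ span the covectors fixed by the stabilizer of $y$. Stratifying $U$ by stabilizers, we see that $\{(F,y):dF(y)=0\}$ has dimension $\dim\F$. Hence for every subgroup $\Gamma'$ the partial derivatives of the universal polynomial $F^{\Gamma'}$ form a regular sequence on $\F\times U^{\Gamma'}$. Write $\Jac_\F(F^{\Gamma'})$ for the quotient ring.

Consider the normalized cochain complex tensored with $\CC[\F]$, with the differential $\p_{\rm Hoch}+\p_F$ of the universal polynomial. It is a dg algebra if linear functions on $\F$ have degree $2$. The argument for \eqref{e:Bg} shows that its cohomology in the sector of $g$ is $\Jac_\F(F^g)\otimes\det(U/U^g)$, with $\xi_i$ in degree $d_{g_i}$. Evaluation at a point of $\F$ is a homomorphism that preserves the $\xi_i$. The group of affine transformations of $U$ commuting with $\Gamma$ acts on all these objects.

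The product $\xi_1\cdots\xi_p\in\Jac_\F(F)$ has degree $\frac12\sum d_{g_i}$ in $F$, and it is annihilated by the ideal of $U^\Gamma$. Take coordinates $y'$ on $U^\Gamma$ and $y''$ on its invariant complement. Write $\p_{y''}F=a\,y''$ with a matrix $a$ that is linear in $F$. We have an inclusion of complete intersection ideals $(\p F)\subseteq(\p_{y'}F,y'')$. By linkage, multiplication by $\det a$ identifies $\Jac_\F(F^\Gamma)$ with the annihilator of $(y'')$ in $\Jac_\F(F)$, and the class of $\det a$ does not depend on the choice of $a$. Thus
\[
\xi_1\cdots\xi_p=Q\det a
\]
for a unique $Q\in\Jac_\F(F^\Gamma)$, of degree $\frac12\sum d_{g_i}-\codim U^\Gamma$ in $F$. The transformation law for residues gives $\Res_F(\phi\,\xi_1\cdots\xi_p)=\Res_{F^\Gamma}(\phi\,Q)$. By uniqueness, $Q$ is invariant under translations along $U^\Gamma$. It also transforms under the centralizer of $\Gamma$ in $\GL(U)$ like a vector of
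\[
\bigotimes_i\det(U/U^{g_i})\otimes\det(U/U^\Gamma)^{-2}.
\]

In case (1), $Q$ is a translation invariant polynomial on $U^\Gamma$, so it is a constant. For $p=2$ we test this constant on a sum of powers of eigencoordinates of $g_1$. The K\"unneth formula reduces us to $F=y^n$, where $\xi_g\xi_{g^{-1}}$ is a non-zero multiple of $y^{n-2}$ for $g\ne1$ \cite{S20,BT}.

In case (2), a faithful character is non-trivial on all three $g_i$, and any other non-trivial character is non-trivial on exactly two. So $Q$ has degree $k$ in $F$ and transforms like $\det U_+\otimes\det U_-$. The scheme $\{dF^\Gamma(y')=0\}$ is a vector bundle over $U^\Gamma$, so $Q$ is determined by its restriction to $y'=0$. There it is a polynomial of degree $k$ in the Taylor coefficients of $F$ of order at least two. Its weight under the scalar matrices is $2k$, so only quadratic coefficients occur. Rescaling the other isotypic components shows that only the block $\mathsf H$ occurs. Semi-invariance under $\GL(U_+)\times\GL(U_-)$ now gives $Q=c\det\mathsf H$.

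If $U^{g_1}+U^{g_2}=U$, then $d_{g_1}+d_{g_2}=d_{g_1g_2}$. So $\xi_1\xi_2$ has degree zero in $F$ and can be computed at $F=0$. There it equals $\xi_1\wedge\xi_2\neq0$ \cite{SW}.
\end{proof}

\subsection{Stabilization}\label{s:stab}
Let $G_f$ act on the variables $z_1,\dots,z_N$ through $S_W$, and put
\[
\B=\B^0(f+z_1^2+\dots+z_N^2).
\]
By the K\"unneth formula $\B_{\chi\sigma}=\B^0_{\chi\sigma}(f)\otimes\ell_\sigma$. Here $\ell=\bigoplus\ell_\sigma=\B^0(\sum z_j^2)$, and $\ell_\sigma\cong\det(U/U^\sigma)$ is a line of parity $d_\sigma$. By Proposition~\ref{p:univ}(1), the non-zero elements of $\ell_\sigma$ are invertible. Hence Proposition~\ref{p:univ} applies to $\B$, with constants that are still independent of $f$.

For the group of all permutations, $\ell$ is generated by the roots $v=e_i-e_j\in\ell_{(ij)}$. Their squares are equal non-zero scalars, and \eqref{e:comm} reads $vv'=-s_v(v')v$, where $s_v$ is the reflection in $v$. These are the relations of the same vectors in a Clifford algebra. So $\ell$ is the twisted group algebra of the pin cover of the symmetric group.

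We write $\xi_g$ for a generator of $\det(U/U^g)\otimes\ell_\sigma$, where $g=\chi\sigma$. The vector $\xi_\sigma$ is even. It is fixed by the permutations commuting with $\sigma$, and a diagonal $\psi$ commuting with $\sigma$ multiplies it by $\det(\psi|U/U^\sigma)$. The two degrees on $\B_g$ are
\[
\deg(\phi\,\xi_g)=2\wt(\phi)+\hat c-\hat c(f^g),\qquad \deg'=\age(g)-\age(g^{-1}),
\]
where the weights are those of $f$. The first one is the Hochschild degree plus twice the total weight, so it is additive in products.

\section{Comparison of the sectors}\label{s:sectors}

Call an atom \emph{regular} if it is $x^a$ with $a\ge3$, or a loop that does not have both length $2$ and an exponent $a_j=2$. For a regular atom, the vector $\vartheta=q+E^{-1}e_j$ lies in $(0,1)^N$, so $\A_{\rho_j}$ is narrow. Indeed, for a loop $\vartheta$ is the fixed point of the contraction $\vartheta_i\mapsto(1+\delta_{ij}-\vartheta_{i+1})/a_i$ of the closed cube. A fixed point on the boundary forces $a_j=2$ and $(\vartheta_j,\vartheta_{j+1},\vartheta_{j+2})=(1,0,1)$, so that $N=2$.

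We use two known results about diagonal groups.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item {\rm(\cite{Kr,Bo}; see \cite[Theorem 21]{CK}.)} For $\chi\in G_f^d$, the spaces $\M_\chi$ and $\B_\chi$ are isomorphic as bigraded $G_f^d$--modules.
\item {\rm(\cite{Kr}, \cite[Theorem 1.2]{HPSV}.)} There is an algebra isomorphism $\theta$ from $\Jac(f)$ to $\M_1=\cH(W,G_W^d)$ with $\theta(y_j)\in\A_{\rho_j}$. For regular atoms $\theta(y_j)=[\rho_j]$.
\end{enumerate}
\end{theorem}

The map $\theta$ is $G_f^d$--equivariant, and it commutes with the rotations of a regular loop. The only other loop with a rotation is $D_4=x_1^2x_2+x_2^2x_1$. For it, both algebras are determined by a non-degenerate quadratic form on a plane. The planes are spanned by $y_1,y_2$ and by $x_1\,dx_1\wedge dx_2$, $x_2\,dx_1\wedge dx_2$. The swap acts on both planes with eigenvalues $1,-1$ and fixes both socles. So here too $\theta$ can be chosen equivariant. For general $W$ we take the tensor product of the maps for the atoms.

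From now on we identify $\B_1=\Jac(f)=\M_1$ by this $G_f$--equivariant isomorphism. In particular $\tr$ is defined on $\B$, and it is zero outside $\B_1$. Our goal is the following statement.

\begin{theorem}\label{t:crossed}
The map $\theta$ extends to an isomorphism $\Phi\colon\B\to\M$ of $G_f$--crossed algebras.
\end{theorem}

Passing to the cycles of $\sigma$, as in the next lemma, is also the basis of the state space results of \cite{EGZ2,BI21,CJMPW}.

\begin{lemma}\label{l:spaces}
For $g=\chi\sigma\in G_f$, the spaces $\M_g$ and $\B_g$ are isomorphic as bigraded modules over $G_{\bar f}^d$. Every equivariant linear isomorphism $\B\to\M$ that preserves the $G_f$--grading also preserves $\deg$ and $\deg'$.
\end{lemma}

\begin{proof}
By Section~\ref{s:fixed}, the $G_W^d$--module $\bigoplus_h\A_{\sigma h}$ is induced from the $G_{\bar W}^d$--module formed by the diagonal sectors of $\bar W$. The restriction of $\chi$ to $G^d_{\bar W}$ is $\bar\chi$. So Frobenius reciprocity gives $\M_g\cong\M(\bar W)_{\bar\chi}$. Likewise $\B_g\cong\B(\bar f)_{\bar\chi}$. By \eqref{e:age}, both identifications preserve $\deg'$ and shift $\deg$ by $\hat c-\hat c(\bar W)$. Both twist the action of $\psi\in G_{\bar f}^d$ by $\det(\psi|U/U^\sigma)$. Now apply Theorem~\ref{t:known}(1) to $\bar W$.

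The degree $\deg'$ is constant on $\B_g$. The degree $\deg$ is constant on each isotypic component of $\M_g$, because the character determines $\bar h$. By the first claim both properties hold on both sides, with the same values. This proves the second claim.
\end{proof}

As $\A_1=\CC$, the only $G_f^d$--invariants of $\Jac(f)$ are the constants. Apply this to $\bar f$ and pass to a quotient. We find that the only $G_{\bar f}^d$--invariants of $\Jac(f^g)$ are the constants. This has two consequences.

First, there is a unique line in $\M_g$ with the same $G^d_{\bar f}$--character as $\xi_g$. We write $\eta_g$ for a non-zero vector in it. Second, by duality, the residue is the only functional on $\Jac(f^g)$ with its character, up to a factor. In particular $\tr$ is a non-zero multiple of $\Res_f$.

\begin{lemma}\label{l:gen}
Suppose that $\tr(\phi*\eta_g*\eta_{g^{-1}})\ne0$ for some $\phi\in\Jac(f)$. Then this functional of $\phi$ is a non-zero multiple of $\Res_{f^g}$, and $\M_g$ is a free $\Jac(f^g)$--module with generator $\eta_g$.
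\end{lemma}

\begin{proof}
The functional factors through $\Jac(f^g)$. It has the same character as $\phi\mapsto\tr(\phi\,\xi_g\xi_{g^{-1}})$, which is a non-zero multiple of the residue by Proposition~\ref{p:univ}(1). So it is itself a multiple of the residue. Hence $\eta_g$ has no annihilator in $\Jac(f^g)$, and the dimensions agree by Lemma~\ref{l:spaces}.
\end{proof}

For a permutation $\sigma$ there is a canonical choice of $\eta_\sigma$. Put
\begin{equation}\label{e:eta}
O_\sigma=\{h\in G_W^d:\ \overline{hJ}=\ee(\bar q)\},\qquad \eta_\sigma=\sum_{h\in O_\sigma}[\sigma h].
\end{equation}
The set $O_\sigma$ is a coset of $(1-\sigma)G_W^d$ and has $\det E/\det\bar E$ elements. All its sectors are narrow, and $\eta_\sigma\in\M_\sigma$. A permutation commuting with $\sigma$ fixes $\eta_\sigma$. We have $h=\rho^r$ with $\bar r_c=1-|c|$, so a diagonal $\psi$ commuting with $\sigma$ acts by $\prod_c\psi_c^{|c|-1}=\det(\psi|U/U^\sigma)$. Thus the whole centralizer of $\sigma$ in $G_f$ acts on $\eta_\sigma$ and on $\xi_\sigma$ by the same character.

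\begin{lemma}\label{l:two}
Let all cycles of $\sigma$ have length $m$. Let $h_1,\dots,h_l\in G_W^d$ satisfy $h_iJ=\ee(q+\delta_i)$, where $q+\delta_i\in(0,1)^N$ and $\sum_i\bar\delta_i=\one-2\bar q$. Then
\[
\tr\bigl([h_1]*\dots*[h_l]*\eta_\sigma*\eta_{\sigma^{-1}}\bigr)=1/\det\bar E .
\]
\end{lemma}

\begin{proof}
All factors are $G_W^d$--invariant, so $*$ is the original product. Comparing cycle products, we see that each term of $\eta_\sigma$ has exactly one partner in $\eta_{\sigma^{-1}}$ for which the total product lies in $\A_{J^{-2}}$. For such a pair and a cycle $c$, formula \eqref{e:RR} gives
\[
\ind\V_c=m+(l+1)m\bar q_c-(lm\bar q_c+1-2\bar q_c)-2\Bigl(\bar q_c+\frac{m-1}2\Bigr)-m\bar q_c=0 .
\]
The bundle $\V_c$ comes from a line bundle on a cover of $\PP^1$ branched at two points. This cover is rational, so $\V_c$ is acyclic. By (R2), each of the $|O_\sigma|$ pairs contributes $1/\det E$.
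\end{proof}

\begin{corollary}\label{c:two}
Let $W$ be a regular loop or $x_1^n+\dots+x_N^n$ with $n\ge3$, and let all cycles of $\sigma$ have the same length. Then
\[
\tr(\phi*\eta_\sigma*\eta_{\sigma^{-1}})=\Res_{\bar f}(\phi|_{U^\sigma}).
\]
In particular $\tr=\Res_f$.
\end{corollary}

\begin{proof}
Put $r=\bar E\one-2\cdot\one$. Apply Lemma~\ref{l:two} to the list containing $r_c$ copies of $\rho_j$ for one index $j$ in each cycle $c$. Then use \eqref{e:socle} and Lemma~\ref{l:gen}.
\end{proof}

\section{Products for one atom}\label{s:atoms}

In this section $W$ is an atom.

\begin{proposition}\label{p:atom}
For every $g\in G_f$ the hypothesis of Lemma~\ref{l:gen} holds. The vectors $\eta_g$ and $\xi_g$ have the same parity, and the centralizer of $g$ acts on them by the same character.
\end{proposition}

\begin{proof}
\emph{Chains.} Here $G_f=G_f^d$ is abelian, and the characters agree by definition. An element $\chi\ne1$ fixes exactly the variables $y_1,\dots,y_k$ for some $0\le k<N$. Put $J'=\rho_1\cdots\rho_k$. Its phases $q'_j$ are the weights of the chain $x_1^{a_1}x_2+\dots+x_k^{a_k}$ for $j\le k$, and zero for $j>k$. The character of $\xi_\chi$ is $\psi_{k+1}\cdots\psi_N$. So $\eta_\chi$ spans the $\chi$--part of $\A_{J'J^{-1}}$, and its parity is $N-k=d_\chi$.

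For $j\le k$ we have $1\ge2q_j'=2(1-q'_{j+1})/a_j\ge1/a_j>q_j$. Hence the sector of $J'^{-2}$ is narrow, with phases $1+q_j-2q'_j$ for $j\le k$ and $q_j$ for $j>k$. Consider the form $\tr([J'^{-2}]\,ab)$ for $a,b\in\A_{J'J^{-1}}$. By \eqref{e:diag}, its bundle is $\cO(-1)^k\oplus\cO^{N-k}$. By (R1) the kernel is again the graph of an isomorphism, so the form is non-degenerate. It is also $G_W^d$--invariant. Therefore it pairs $\eta_\chi$ with $\eta_{\chi^{-1}}$ non-trivially.

\emph{Loops, $g$ special.} We may assume $g=\sigma$. The parities and the characters were compared after \eqref{e:eta}. For regular loops Corollary~\ref{c:two} gives the hypothesis, and for $\sigma=1$ it is trivial. There remains the swap of $D_4$. Consider the product of $\A_{J^{-1}}$ with two copies of $\eta_\sigma$. By \eqref{e:RR}, $\V$ comes from a line bundle of index $1$ on a rational double cover. So $H^1(\V)=0$, and $\ev_1$ embeds $H^0(\V)$ as a line $\{L=0\}\subset\{W=0\}$. The Chern character of this line is $\pm dL\wedge d(W/L)\ne0$, which gives the hypothesis.

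\emph{Loops, $g=\chi\sigma$ not special.} The polynomial $\bar W$ is a loop or a Fermat atom, so its non-trivial diagonal symmetries fix only the origin. The same is true for $\bar f$. Hence $U^g=0$, the space $\M_g$ is a line, and the hypothesis follows from the non-degeneracy of the pairing.

Projection to the sector $\A_{\sigma J^{-1}}$ identifies $\M_g$ with the line of $\bar\chi$--eigenforms on $V^\sigma$. Its parity is $N_\sigma\equiv N+d_\sigma$, which is the parity of $\xi_g$. The monomials $x^r$ with $0\le r_j<a_j$ form a basis of $\Jac(\bar W)$ \cite{Kre}, so the line is spanned by one form $x^r\,dx$. Let $\psi\pi$ centralize $g$, where $\psi$ is diagonal and $\pi$ is a rotation. Then $\psi$ acts on $\A_{\sigma J^{-1}}$ by $\det\psi$. So $\pi$ preserves the line. Since it permutes the monomial basis, it fixes $x^r$. Thus $\psi\pi$ acts by $\det\psi\cdot\det(\pi|V^\sigma)$. On $\xi_g$ it acts by $\det(\psi\pi)\det(\pi|U/U^\sigma)$, which is the same number.
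\end{proof}

Consequently $\theta$ extends to an even, equivariant, $G_f$--graded, $\Jac(f)$--linear isomorphism $\Phi\colon\B\to\M$. It may be rescaled by one scalar on each conjugacy class $C\ne\{1\}$. By Lemma~\ref{l:gen} and Proposition~\ref{p:univ}(1) there are constants $c_C\neq0$ with
\[
\tr(\Phi a*\Phi b)=c_C\tr(ab)\qquad(a\in\B_g,\ b\in\B_{g^{-1}},\ g\in C),
\]
and $c_C=c_{C^{-1}}$ by \eqref{e:comm}. We call $\Phi$ \emph{normalized} on $C$ if $c_C=1$. Rescaling on $C$ by $\lambda$ multiplies $c_C$ by $\lambda$, or by $\lambda^2$ if $C=C^{-1}$. So $\Phi$ can be normalized on all classes.

Since the pairing is non-degenerate, a normalized $\Phi$ is multiplicative if and only if
\begin{equation}\label{e:triple}
\tr(\Phi a_1*\Phi a_2*\Phi a_3)=\tr(a_1a_2a_3)\qquad(a_i\in\B_{g_i},\ g_1g_2g_3=1).
\end{equation}
This is automatic when one of the $g_i$ equals $1$.

\begin{proposition}\label{p:norot}
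Theorem~\ref{t:crossed} holds for an atom with $S_W=1$. In particular it holds for all chains.
\end{proposition}

\begin{proof}
For $\chi\ne1$ the space $\M_\chi$ lies in the broad sectors. Every diagonal symmetry of an atom that fixes some variable fixes $x_N$. Let $\psi\in G_f^d$ be the character $h\mapsto h_N$. It acts on $\M_\chi$, and hence on $\B_\chi$, by $\ee(q_N)\ne1$. On the product of two such sectors it acts by $\ee(2q_N)\neq\ee(q_N)$. So that product has no component in a third such sector. Both sides of \eqref{e:triple} therefore vanish when all $g_i\ne1$.
\end{proof}

\section{Permutations of the atoms}\label{s:perm}

\begin{proposition}\label{p:perm}
If Theorem~\ref{t:crossed} holds for each atom of $W=W_1+\dots+W_l$, then it holds for $W$.
\end{proposition}

\begin{proof}
Choose isomorphisms $\Phi_i$ for the atoms, the same for equal atoms, and put $K_i=G_{f_i}$. We refer to the variables of the $i$-th atom as \emph{slot} $i$. On the sectors of $\prod K_i$ both algebras are super tensor products, and $\bigotimes\Phi_i$ identifies them. Let $\G_i\subset\B\times\M$ be the graph of $\Phi_i$.

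A \emph{transposition} is a $G_f$--conjugate of a swap $\tau_0$ of two equal atoms. The transpositions exchanging slots $i$ and $j$ are the $|K_j|$ distinct elements $\kappa\tau_0\kappa^{-1}$, $\kappa\in K_j$. If the product of two of them acts trivially on slot $j$, then they are equal.

\emph{Step 1: generators.} Work in the algebras of $W_i+W_j$. Apply Lemma~\ref{l:two} to $\tau_0$ and the single element $h_1=(J_i^{-2},1)$, where $J_i$ is the grading element of $W_i$. Together with Lemma~\ref{l:gen}, it shows that $\eta_{\tau_0}*\eta_{\tau_0}$ is a non-zero multiple of
\[
\Delta=\sum_a\phi_a\otimes\phi^a\in\Jac(f_i)\otimes\Jac(f_j),
\]
where $\phi_a$ and $\phi^a$ are dual bases. By Proposition~\ref{p:univ}(1), so is $\xi_{\tau_0}^2$. Rescale $\xi_{\tau_0}$ so that the two squares agree, doing this for one swap of each type of atom.

The centralizer of $\tau_0$ acts on both vectors by the same character. So the translates of the even element $(\xi_{\tau_0},\eta_{\tau_0})$ define a line $L_\tau\subset\B_\tau\times\M_\tau$ for every transposition $\tau$. These lines are permuted by $G_f$, and $L_\tau L_\tau\subset\G_i\G_j$. For $a\in\B_g\times\M_g$, formula \eqref{e:comm} gives
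\begin{equation}\label{e:move}
L_\tau\,a=\tau(a)\,L_\tau,\qquad a\,L_\tau=L_{g\tau g^{-1}}\,a .
\end{equation}
Let $\tau$ exchange $i$ and $j$, and let $a\in\G_j$ be homogeneous. Combining the two relations, we get
\begin{equation}\label{e:slide}
a\,L_\tau\subset\G_i\,L_{\tau''}
\end{equation}
for a transposition $\tau''$ of the same two slots.

\emph{Step 2: $L_\tau L_{\tau'}\subset\G_i\G_j$ if $\tau$ and $\tau'$ both exchange $i$ and $j$.} Let $e\in L_\tau$ and $e'\in L_{\tau'}$, and work again in $W_i+W_j$. The pairing on the sectors of $K_i\times K_j$ is non-degenerate. So it suffices to show that the two components of $aee'$ are equal whenever $a\in\G_i\G_j$ is a homogeneous pure tensor and $aee'$ lies in the identity sector. By \eqref{e:slide}, $aee'=a'e''e'$ with $a'\in\G_i$ and $e''\in L_{\tau''}$. Then $\tau''\tau'$ acts trivially on slot $j$. Hence $\tau''=\tau'$ and $a'e''e'\in\G_i\G_j$, as required.

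\emph{Step 3: an upper bound.} Let $\G(j)$ be the subalgebra generated by $\G_1,\dots,\G_j$ and the lines $L_\tau$ for transpositions of the first $j$ slots. Let $R_j$ be the set of transpositions exchanging $j$ with an earlier slot. We claim that
\begin{equation}\label{e:span}
\G(j)=\G(j-1)\,\G_j+\sum_{\tau\in R_j}\G(j-1)\,L_\tau .
\end{equation}
The right hand side contains $1$. By \eqref{e:move} it is stable under right multiplication by $\G(j-1)$ and by $\G_j$. Now multiply it by $L_{\tau'}$, $\tau'\in R_j$. For the first summand use \eqref{e:slide}. If $\tau$ and $\tau'$ exchange the same slots, use Step 2. Otherwise $L_\tau L_{\tau'}=L_{\tau\tau'\tau^{-1}}L_\tau$, and $\tau\tau'\tau^{-1}$ does not move slot $j$. This proves \eqref{e:span}. Hence
\[
\dim\G(l)\le\prod_j\bigl(\dim\G_j+|R_j|\bigr).
\]

\emph{Step 4: surjectivity.} Let $\E$ be $\B$ or $\M$. Let $\E(j)$ and $G(j)$ be the algebra and the group of the first $j$ atoms. The group $G(j)$ is the disjoint union of $G(j-1)K_j$ and the cosets $G(j-1)\tau$, $\tau\in R_j$. For $g\in G(j-1)$, the fixed space of $g\tau$ projects isomorphically to the fixed space of $g$ in the first $j-1$ slots, preserving the weights. So the two Milnor numbers agree. With Lemma~\ref{l:spaces} this gives
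\[
\dim\E(j)=\dim\E(j-1)\,\bigl(\dim\G_j+|R_j|\bigr).
\]
Let $e\neq0$ be the $\E$--component of a vector of $L_\tau$, where $\tau=\kappa\tau_0\kappa^{-1}\in R_j$. Right multiplication by $e$ is injective on $\E(j-1)$. Indeed, $be^2$ is a non-zero multiple of $\sum_ab\phi_a\otimes\kappa(\phi^a)$, and we may take one of the $\phi_a$ to be $1$. The summands of \eqref{e:span} lie over disjoint subsets of $G(j)$. By induction $\G(j)$ maps onto $\E(j)$.

By Step 3 both projections of $\G(l)$ are isomorphisms. So $\G(l)$ is the graph of an algebra isomorphism. This isomorphism is even, graded and equivariant, because the generators of $\G(l)$ are homogeneous and their span is $G_f$--stable.
\end{proof}

Propositions~\ref{p:norot} and~\ref{p:perm} prove Theorem~\ref{t:crossed} for Fermat polynomials. We use this in the next section.

\section{Rotations of a loop}\label{s:rot}

It remains to prove Theorem~\ref{t:crossed} for a loop with a non-trivial rotation group.

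\subsection{Reduction to the Euclidean triples}
For $g=\chi\sigma\in G_f$, let $m(g)$ be the order of $\sigma$ if $g$ is special, and $m(g)=\infty$ otherwise. Then $\deg\xi_g=\hat c\,(1-1/m(g))$ with $\hat c>0$. The trace is supported in degree $2\hat c$. By Lemma~\ref{l:spaces} the map $\Phi$ preserves $\deg$, and both products do not decrease it. So both sides of \eqref{e:triple} vanish unless
\begin{equation}\label{e:tri}
\frac1{m(g_1)}+\frac1{m(g_2)}+\frac1{m(g_3)}\ge1 .
\end{equation}
If equality holds, it is enough to check \eqref{e:triple} for $a_i=\xi_{g_i}$.

Let all $g_i\ne1$, so that all $m(g_i)\ge2$. The orders of three non-trivial elements of a cyclic group with product $1$ cannot be $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Hence \eqref{e:tri} leaves only $(2,2,\infty)$ and the Euclidean triples, up to order. None of these occurs for $D_4$, whose only special elements are $1$ and the swap. So the theorem holds for $D_4$, and from now on the loop is regular.

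\subsection{Spin structures on elliptic curves}
Let $\sigma_1,\sigma_2,\sigma_3$ be rotations with product $1$ whose orders $m_1,m_2,m_3$ form a Euclidean triple. They generate a cyclic group of order $m\in\{3,4,6\}$ with $k=N/m$ orbits. In this subsection the bar refers to a generator of this group. Let $D(\zeta)$ be the determinant of $E$ on the $\zeta$--eigenspace of the rotation by $k$ steps. Put $\mu=\mu(\bar W)=a_1\cdots a_k$. Then
\[
D(\zeta)=\mu-(-1)^k\zeta,\qquad D(1)=\det\bar E .
\]
We also allow $W=x_1^n+\dots+x_m^n$ with $n\ge3$ and the cyclic permutations of its variables. In that case $k=1$, $\mu=n-1$ and $D(\zeta)=n$. In both cases $D(1)=\mu-(-1)^k$.

\begin{proposition}\label{p:ell}
Let $g_i=\chi_i\sigma_i\chi_i^{-1}$ with $\chi_i\in G_f^d$, and suppose that $g_1g_2g_3=1$. Let $\zeta$ be a primitive $m$-th root of unity. Then
\begin{equation}\label{e:ell1}
\tr(\eta_{\sigma_1}*\eta_{\sigma_2}*\eta_{\sigma_3})=(-1)^k+\frac{D(\zeta)D(\zeta^{-1})}{D(1)} .
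\end{equation}
If the $g_i$ have no common non-zero fixed vector, then
\begin{equation}\label{e:ell2}
\tr(\chi_1\eta_{\sigma_1}*\chi_2\eta_{\sigma_2}*\chi_3\eta_{\sigma_3})=(-1)^k\varphi .
\end{equation}
Here $\varphi$ is a Laurent monomial in the entries of the $\chi_i$. It depends only on the permutations $\sigma_i$ and is a product of such monomials over the orbits.
\end{proposition}

\begin{proof}
Put $\pi_1=1$, $\pi_2=\sigma_1$, $\pi_3=\sigma_1\sigma_2$, and
\[
X=\{h\in O_{\sigma_1}\times O_{\sigma_2}\times O_{\sigma_3}:\ h_1h_2h_3=J^{-2}\}.
\]
For $h\in X$ let $u_i=\sigma_i\pi_i(h_i)$, so that $u_3u_2u_1=J^{-2}$. Define $\nu(h)$ by $[u_3][u_2][u_1]=\nu(h)[J^{-2}]$. By \eqref{e:star}, the left hand side of \eqref{e:ell2} is
\begin{equation}\label{e:sum}
\frac1{\det E}\sum_{h\in X}w(h)\,\nu(h),\qquad w(h)=\prod_i\chi_i(h_i)^{-1}.
\end{equation}
The group $G_W^d$ acts on $X$ by conjugating the $u_i$ simultaneously. The vectors $\pi_i(\chi_i\eta_{\sigma_i})$ are eigenvectors of $G_W^d$, and their characters have product $1$ because $g_1g_2g_3=1$. So $w$ is constant on the orbits of this action.

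We compute $\nu$. Let $t_i$ be the marked point with monodromy $u_i$. Since $\sum1/m_i=1$, formula \eqref{e:RR} gives, for each orbit $c$,
\[
\ind\V_c=m+2m\bar q_c-\sum_i\frac m{m_i}\Bigl(\bar q_c+\frac{m_i-1}2\Bigr)-m\bar q_c=0 .
\]
Put $\Psi=\prod_i(t-t_i)^{1/m_i-1}$; the form $\Psi\,dt$ is the holomorphic differential of the elliptic curve covering $\PP^1$. On the orbit $c$, the smallest phase of $u_iJ$ is $\bar q_c/m_i$, and at infinity a section is $O(t^{-2\bar q_c})$. So for a global section $s$ the algebraic function $\Psi^{-q}s$ is bounded, hence constant. Therefore
\begin{equation}\label{e:H0}
H^0(\V)\cong\bigl\{v\in V:\ u_iv=\ee\bigl((1/m_i-1)q\bigr)v\ \text{ for } i=1,2,3\bigr\}.
\end{equation}
Each orbit contributes at most a line to this space.

Let $\mon\colon(\CC^*)^N\to(\CC^*)^N$ be the map given by the monomials of $W$. It is a Galois covering with group $G_W^d$. For each Euclidean triple, $\sigma_i\mapsto\ee(1/m_i)$ is a character of the cyclic group. So the set
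\[
Y=\{b\in(\CC^*)^N:\ \sigma_ib=\ee(1/m_i)\,b\ \text{ for } i=1,2,3\}
\]
is non-empty and connected. Suppose that $W$ is a loop with $k>1$ and that \eqref{e:H0} has a non-zero solution $v$ on one orbit. Fix $b\in Y$. Then $v_{j+1}=b_j/v_j^{a_j}$ is a solution on the next orbit. So in all cases either $H^0(\V)=0$, or $h^0(\V)=k$ and there is a solution $v\in(\CC^*)^N$.

Such a solution lies in $\mon^{-1}(Y)$. Conversely, each $v\in\mon^{-1}(Y)$ determines the $u_i$ uniquely, and they are locally constant in $v$. To see that they come from $X$, write $b=\ee(\lambda)\in Y$ and $v=\ee(E^{-1}\lambda)$. Then
\begin{equation}\label{e:ri}
u_i=\sigma_i\rho^{r_i},\qquad r_i=\sigma_i^{-1}\lambda-\lambda+(1/m_i-1)\one\in\ZZ^N .
\end{equation}
The sum of $r_i$ over a cycle of $\sigma_i$ is $1-m_i$, so $\rho^{r_i}\in O_{\sigma_i}$. The product $u_3u_2u_1$ multiplies $v$ by $\ee(-2q)$, so it equals $J^{-2}$. As $Y$ is connected, the $h$ with $H^0(\V)\ne0$ form a single orbit $X'\subseteq X$. It has $\det E/D(1)$ elements. By \eqref{e:ri}, the value of $w$ on $X'$ is $\varphi=\prod_i\pi_i(\chi_i)^{-r_i}$, and this does not depend on $W$.

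Outside $X'$ the bundle $\V$ is acyclic and $\nu=1$. On $X'$, rule (R2) involves a finite quasihomogeneous map $\CC^k\to\CC^k$ from weights $\bar q_c$ to weights $1-\bar q_c$. Its degree is $\prod(1-\bar q_c)/\bar q_c=\mu$, so $\nu=(-1)^k\mu$. Since $(-1)^k\mu-1=(-1)^kD(1)$, the sum \eqref{e:sum} equals
\[
(-1)^k\varphi+\frac1{\det E}\sum_{h\in X}w(h).
\]

The set $X$ is a coset of the kernel of the product map $\bigoplus_i(1-\sigma_i)G_W^d\to G_W^d$. So the last sum vanishes unless there is one $\psi\in G_f^d$ that agrees with $\chi_i$ on $(1-\sigma_i)G_W^d$ for each $i$. Such a $\psi$ satisfies $g_i=\psi\sigma_i\psi^{-1}$, and then the $g_i$ have a common fixed vector. This proves \eqref{e:ell2}.

For $\chi_i=1$ the last sum is $|X|$. The image of the product map has order $\det E/D(1)$. Hence
\[
\frac{|X|}{\det E}=\frac{D(1)\det E}{\prod_i\det(E|V^{\sigma_i})}=\frac{D(\zeta)D(\zeta^{-1})}{D(1)},
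\]
because a non-trivial character that is not faithful is trivial on exactly one $\sigma_i$. This proves \eqref{e:ell1}.
\end{proof}

\subsection{Comparison with the cup product}

\begin{proposition}\label{p:loop}
Theorem~\ref{t:crossed} holds for regular loops.
\end{proposition}

\begin{proof}
Take a multiple $n\ge3$ of $\det E$ and put $f_0=y_1^n+\dots+y_N^n$. Then $G_f\subseteq G_{f_0}$. We already have an isomorphism $\Phi_0$ for $f_0$. For each rotation $\sigma$, choose $\xi_\sigma\in\det(U/U^\sigma)\otimes\ell_\sigma$ so that $\Phi_0(\xi_\sigma)$ is the canonical vector \eqref{e:eta} of the Fermat polynomial. Use the same vector $\xi_\sigma$ for $f$, and define $\Phi$ on the special classes by $\Phi(\xi_\sigma)=\eta_\sigma$. By Corollary~\ref{c:two}, the trace is the residue for both $f$ and $f_0$.

\emph{The pairing.} By Proposition~\ref{p:univ}(1), $\tr(\phi\,\xi_\sigma\xi_{\sigma^{-1}})=c\Res_{\bar f}(\phi)$ with the same $c$ for $f$ and $f_0$. Corollary~\ref{c:two} for $f_0$ gives $c=1$. The same corollary for $f$ then shows that $\Phi$ is normalized on the special classes.

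\emph{Euclidean triples without a common fixed vector.} Here $\sum d_{g_i}=2N$. By Proposition~\ref{p:univ}(1), the number $\tr(\chi_1\xi_{\sigma_1}\cdot\chi_2\xi_{\sigma_2}\cdot\chi_3\xi_{\sigma_3})$ is the same for $f$ and $f_0$. For $f_0$ we compute it through $\Phi_0$, applying \eqref{e:ell2} to each of the $k$ orbits. The result is $(-1)^k\varphi$. This is also the value \eqref{e:ell2} for the loop, so \eqref{e:triple} holds.

\emph{Euclidean triples with a common fixed vector.} Non-trivial elements of $G_f^d$ fix only the origin. So the group generated by the $g_i$ maps injectively to the rotation group. It is generated by the $g_i$ of largest order, which is special. After a conjugation we may therefore assume $g_i=\sigma_i$.

Along $U^{\sigma_1}\cap U^{\sigma_2}$, the Hessian matrix of $f$ commutes with the rotation by $k$ steps. Let $\mathsf H(\zeta)$ be its restriction to the $\zeta$--eigenspace. Then $\mathsf H(1)$ is the Hessian matrix of $\bar f$. For primitive $\zeta$, Proposition~\ref{p:univ}(2) gives
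\[
\tr(\xi_{\sigma_1}\xi_{\sigma_2}\xi_{\sigma_3})=c\Res_{\bar f}\det\mathsf H(\zeta),
\]
with the same $c$ for $f$ and $f_0$. For $f_0$ the residue is $(n-1)^k$. By \eqref{e:ell1} for each orbit, so is the left hand side. Hence $c=1$.

For the loop, $\mathsf H(\zeta)$ is a cyclic tridiagonal matrix with off-diagonal entries $a_jy_j^{a_j-1}$, whose two corner entries are multiplied by $\zeta$ and $\zeta^{-1}$. Overlapping entries are added when $k\le2$. So
\[
\det\mathsf H(\zeta)=\det\mathsf H(1)-(-1)^k(\zeta+\zeta^{-1}-2)\,\mu\prod_{j=1}^ky_j^{a_j-1}.
\]
By \eqref{e:socle}, the residue is $\mu-(-1)^k(\zeta+\zeta^{-1}-2)\mu/D(1)$. On the other hand,
\[
D(\zeta)D(\zeta^{-1})=D(1)^2-(-1)^k(\zeta+\zeta^{-1}-2)\mu .
\]
Since $\mu=(-1)^k+D(1)$, the residue equals the right hand side of \eqref{e:ell1}. Again \eqref{e:triple} holds.

\emph{The triple $(2,2,\infty)$.} Let $g_1\ne g_2$ be special involutions, and put $\chi=g_1g_2\in G_f^d$. Write $\eta_{g_i}=\Phi(\xi_{g_i})$. The fixed spaces of $g_1$ and $g_2$ have dimension $N/2$ and meet in $0$. So $\xi_{g_1}\xi_{g_2}$ and $\xi_{g_2}\xi_{g_1}$ span the lines $\B_\chi$ and $\B_{\chi^{-1}}$, by the last claim of Proposition~\ref{p:univ}. As $\Phi$ is normalized on the class of $g_2$, we have $\xi_{g_2}^2=\eta_{g_2}*\eta_{g_2}$ in $\Jac(f)$. Hence
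\begin{equation}\label{e:four}
\tr(\eta_{g_1}*\eta_{g_2}*\eta_{g_2}*\eta_{g_1})=\tr(\xi_{g_1}\xi_{g_2}\xi_{g_2}\xi_{g_1})\ne0 .
\end{equation}
We can thus fix the scalar on the class of $\chi$ by requiring $\Phi(\xi_{g_1}\xi_{g_2})=\eta_{g_1}*\eta_{g_2}$.

The special involutions form a single $G_f^d$--orbit, and $g_2$ is determined by $g_1$ and $\chi$. So all pairs of special involutions with product in the class of $\chi$ are conjugate. By equivariance the same formula holds for all of them, including $(g_2,g_1)$. By \eqref{e:four}, $\Phi$ is normalized on the class of $\chi$. This gives \eqref{e:triple} for $(g_1,g_2,\chi^{-1})$, and \eqref{e:comm} gives it for the other orderings.

Finally, normalize $\Phi$ in any way on the remaining classes. They do not occur in a triple of non-trivial elements satisfying \eqref{e:tri}.
\end{proof}

Theorem~\ref{t:crossed} now follows from Propositions~\ref{p:norot}, \ref{p:loop} and~\ref{p:perm}, together with the case of $D_4$ treated above.

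\section{Invariants of the group action}\label{s:inv}

We first relate the parity condition to the twist $\ell$.

\begin{proposition}\label{p:PC}
If $S$ satisfies {\rm(PC)}, then $\bigoplus_{\sigma\in S}\ell_\sigma\cong\CC[S]$ as $S$--crossed algebras.
\end{proposition}

\begin{proof}
For cyclic subgroups, (PC) says that $S$ consists of even permutations. So the algebra is purely even, and by \eqref{e:comm} the action of $S$ is by conjugation. By Section~\ref{s:stab}, it remains to show that the Stiefel--Whitney class $w_2$ of the permutation representation has zero image in $H^2(S,\CC^*)$. This image is $2$--torsion, so we may assume that $S$ is a $2$--group.

Let $R$ be $\QQ^N$, with a trivial summand added if $N$ is odd. Then $\dim R^{S'}$ is even for all subgroups $S'$. We use Roquette's theorem \cite[Chapter 9]{Bouc}. It says that an irreducible rational representation $R'$ of $S$ is induced from the faithful irreducible rational representation of a subquotient, with the same endomorphism algebra. The subquotient is cyclic, generalized quaternion, semidihedral, or dihedral of order at least $16$. There are three cases.

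If the subquotient $S''/S'$ has order at most $2$, the multiplicity of $R'$ in $R$ is $\dim R^S$ or $\dim R^{S'}-\dim R^{S''}$. So it is even.

If the subquotient is dihedral, $R'\otimes\RR$ is the sum of an even number of Galois conjugate real representations. These have the same $w_1$ and $w_2$, because the determinant and the pin cover of the orthogonal group are defined over $\QQ$.

In the remaining cases $R'\otimes\RR$ has an invariant complex structure.

Thus $w_2(R)$ equals $w_2$ of a representation with an invariant complex structure. It is the reduction of a first Chern class, so its image in $H^2(S,\CC^*)\cong H^3(S,\ZZ)$ is zero.
\end{proof}

\begin{theorem}\label{t:main}
Let $G=S\ltimes H\subseteq G_W$ with $J\in H\subseteq G_W^d$, and let $G^T=S\ltimes H^T$. Then
\[
\cH(W,G)\cong\HH^*\bigl(\MF(f+z_1^2+\dots+z_N^2,\,G^T)\bigr)
\]
as bigraded Frobenius superalgebras, where the trace on the right is a non-zero multiple of the residue on the identity sector. If $S$ satisfies {\rm(PC)}, then $\cH(W,G)\cong\HH^*(\MF(f,G^T))$.
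\end{theorem}

\begin{proof}
Consider the subspace $\bigoplus_{\sigma\in S,\,h\in G_W^d}\A_{\sigma h}$. A vector in it is supported on the sectors with $h\in H$ exactly when it is invariant under $H^T$. It is invariant under $H$ exactly when it lies in $\bigoplus_{g\in G^T}\M_g$. The action of $S$ is the same on $\A$ and on $\M$. Hence
\[
\cH(W,G)=\Bigl(\bigoplus_{g\in G^T}\M_g\Bigr)^{G^T}.
\]
By \eqref{e:star}, the two products agree on this space. Theorem~\ref{t:crossed} identifies it with $\bigl(\bigoplus_{g\in G^T}\B_g\bigr)^{G^T}$, which is the stated Hochschild cohomology. The traces correspond, and the bigradings correspond by Lemma~\ref{l:spaces}. The last claim follows from Proposition~\ref{p:PC}.
\end{proof}

The proof shows that the squares can be omitted whenever $S$ consists of even permutations and its spin cover has trivial class in $H^2(S,\CC^*)$. Also, $\A$ is recovered from $\M$ by inverting \eqref{e:star}. So Theorem~\ref{t:crossed} determines $\cH(W,G)$ for every subgroup $G\subseteq G_W$ containing $J$, whether or not it is a semidirect product.

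\section{Examples}

\subsection{Example 1}
Let $W=x_1^3+x_2^3$ and $G=S_2\times\langle J\rangle$. In the coordinates $x_1\pm x_2$, the polynomial becomes the chain $v^2u+u^3$ after rescaling, and $G$ becomes its maximal diagonal group. By Theorem~\ref{t:known}, $\cH(W,G)\cong\CC[\omega]/(\omega^5)$. This gives an independent check of Theorem~\ref{t:main}.

The dual group is $G^T\cong S_3$. The invariants of $\B$ are $1$ and $y_1y_2$ in the identity sector, one vector in the sectors of order three, and two vectors in the sectors of the three involutions. Their degrees are $0,\frac43$, then $\frac23$, then $\frac13,1$. The generator $\omega$ is the sum of the vectors $\xi_\tau$ over the involutions. Without the variables $z_j$, the sectors of the involutions have no invariants and the dimension drops to $3$. So the stabilization is needed.

The square $\omega^2$ lies in the sectors of order three. It is non-zero because $\xi_\tau\xi_{\tau'}\ne0$ for distinct involutions. In the arXiv version of \cite{BI} this product is listed as zero; the leading term $\xi_\tau\wedge\xi_{\tau'}$ is missing there. Our proofs do not use the multiplication table of that paper.

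\subsection{Example 2}
Let $W=x_1^3x_2+x_2^3x_3+x_3^3x_1$ be the Klein quartic and $G=G_W=\ZZ/3\ltimes\ZZ/28$. Then $G^T=\ZZ/3=\langle\sigma\rangle$, and (PC) holds. The vector $\eta_\sigma$ is a sum of $7$ narrow generators. In $\tr(\eta_\sigma^3)$ there are $49$ terms. Of these, $42$ have $\nu=1$ and $7$ have $\nu=-3$, so the trace is $21/28=3/4$. Also $\tr(y_1^2\,\eta_\sigma\eta_{\sigma^{-1}})=1/4$. Hence
\[
\eta_\sigma^2=3y_1^2\,\eta_{\sigma^{-1}} .
\]
On the B--side, $3y_1^2$ is the eigenvalue of the Hessian of $f$ in the directions normal to the line $y_1=y_2=y_3$.

\subsection{Example 3}
Let $W=x_1^5+\dots+x_5^5$ and $H=\langle J\rangle$, so that $H^T=G_f^d\cap\mathrm{SL}_5$. The cyclic group of order $5$ and the dihedral group of order $10$ satisfy (PC). For them $\cH(W,S\ltimes H)\cong\HH^*(\MF(f,S\ltimes H^T))$. The group $A_5$ violates (PC), since the Klein four-group has two orbits. For it, Theorem~\ref{t:main} identifies $\cH(W,A_5\ltimes H)$ with the Hochschild cohomology of $(f,A_5\ltimes H^T)$ twisted by the discrete torsion of the binary icosahedral group.

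\end{document}
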